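# Exact lower bound on the color-Coulomb potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the color-Coulomb potential from below by the inverse of the equal-time gluon propagator. The bound holds in SU(N) lattice gauge theory, integrated over the Gribov region with the exact vacuum wave functional, at every coupling and volume and in every spatial dimension $d\ge2$. No Dyson-Schwinger equation is truncated and no horizon condition is imposed. If the gluon propagator vanishes like $|k|^\nu$, the Coulomb energy at scale $R$ grows at least like $R^\nu$ in typical configurations. Gribov's propagator thus forces an at least linear rise in every dimension. Without any hypothesis on the propagator, the growth is faster than logarithmic for $d=2$.

## 1. Introduction

In the Gribov-Zwanziger picture [1], color is confined by the long range of the instantaneous potential

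$$V_{\rm coul}(x-y)\,\delta^{ab}=g^2\big\langle[M^{-1}(-\partial^2)M^{-1}]^{ab}_{xy}\big\rangle, \tag{1.1}$$

where $M$ is the Faddeev-Popov operator of the Coulomb gauge. Zwanziger [2] evaluated this average over the Gribov region $\Omega$ and found approximately $V_{\rm coul}\sim R^{1-0.2(d-1)}$. He set the vacuum wave functional equal to 1 (the "infrared Ansatz"), imposed the horizon condition, assumed power laws, used the tree-level ghost-gluon vertex, and dropped the connected part of (1.1).

Later calculations also rest on truncations. The variational approach realizes the second, linear, solution of [2] at $d=3$ [3], but neither solution survives when the connected part is included in ladder approximation [4]. A different closure, again with tree-level vertices, is given in [5].

Two lower bounds without truncation are known. The first is by the Wilson potential [6], so it presupposes confinement. The second is $\tilde V_{\rm coul}(k)\ge k^2G^2(k)$, where $G$ is the ghost propagator [7]. With the measured behavior $k^2G\sim|k|^{-1/2}$ [8], it gives only logarithmic growth at $d=3$.

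We derive a bound of a third kind,

$$\Big\langle\frac1{Q_R+1+\kappa}\Big\rangle\le C\,D_R . \tag{1.2}$$

Here $g^2Q_R$ is the Coulomb energy of a singlet pair, per unit Casimir, in a given configuration, averaged over positions in a region of size $R$. The quantity $D_R$ is the gluon propagator averaged over momenta of order $1/R$. The constant $\kappa$ is of order $1/g^2$ in lattice units. Throughout, $C$ denotes constants that depend only on $d$ and $N$.

The consequences are as follows.

(i) If $D(k)\le b_D|k|^\nu$, the Coulomb energy grows at least like $R^\nu$, with all vertex corrections and the connected part included.

(ii) Simulations at $d=3$ give $\nu=0.99(1)$ [9]. For $\nu=1$ the rise is at least linear in every dimension, whatever the ghost exponent.

(iii) This remains true at any temperature, including the deconfined phase, where [6] gives no growth.

(iv) For $d=2$ the growth is faster than logarithmic, with no hypothesis on $D$.

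(v) In an arbitrarily weak source modulated on the scale $R$, there is a linear lower bound for all $d$, again with no hypothesis on $D$.

We do not derive $\nu=1$ for the vacuum. It is the one input to (ii).

## 2. Coulomb gauge on the lattice

We work on the periodic lattice $\mathbb Z_L^d$, with $d\ge2$, $L\ge3$ and unit spacing. Let $n=N^2-1$, and let $t^a$ be a basis of su(N), orthonormal for $(X,Y)=-2\,{\rm tr}XY$. Then $\sum_a|[t^a,X]|^2=N|X|^2$. For a link $l=(x,y)$ we write $\nabla_l\omega=\omega_y-\omega_x$ and $\bar\omega_l=\frac12(\omega_x+\omega_y)$. The adjoint of $\nabla$ is $\nabla^*$.

The Kogut-Susskind hamiltonian is

$$H=-\frac{g^2}{2}\Delta+\frac W{g^2},\qquad W=2\sum_{\rm plaq}{\rm Re\,tr}\,(1-U_{\rm plaq}), \tag{2.1}$$

where $\Delta$ is the Laplacian on the product of the link groups. Its ground state is smooth, positive and gauge invariant, and we write it as $e^{-S/2}$.

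We use the logarithmic definition of the gluon field [10], $U_l=e^{A_l}$, where the eigenvalues of $\Theta_l=\frac i2\,{\rm ad}A_l$ lie in $(-\pi,\pi)$. This chart covers SU(N) up to a null set, and the Haar density in it is $j(A_l)=\det(\sin\Theta_l/\Theta_l)$. A factor $g$ is absorbed in $A$. An infinitesimal gauge transformation changes $A_l$ by

$$(\mathcal D\omega)_l=s_l\nabla_l\omega+[A_l,\bar\omega_l],\qquad s_l=\Theta_l\cot\Theta_l\le1. \tag{2.2}$$

The minimizing functional $\frac12\|A\|^2$ is stationary on a gauge orbit when $\nabla^*A=0$. Its Hessian there is $M=\nabla^*\mathcal D$. The antisymmetric part of this form is proportional to $(A,\nabla[\omega,\eta])=0$, so $M$ is symmetric and annihilates constants. Its determinant and inverse are taken on the complement of the constants.

The Gribov region $\Omega$ consists of the transverse $A$ for which $M>0$ on that complement. As in [2], averages are taken over $\Omega$, with density

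$$\rho=e^{-\Sigma}=Z^{-1}\det M\ \prod_l j(A_l)\ e^{-S}. \tag{2.3}$$

Applying $M\ge0$ to a function supported on one site gives $\sum_{l\ni x}s_l\ge0$, and hence $s_l\ge1-2d$. Since $\theta\cot\theta\to-\infty$ as $|\theta|\to\pi$, every $A_l$ stays in a fixed compact subset of the chart. It follows that the first two derivatives of $s_l$ and $\ln j$ are bounded by $C$ on $\Omega$. It also follows that $\rho$ vanishes on the whole boundary of $\Omega$.

The Coulomb kernel is $\mathcal V=YY^*$, where $Y=M^{-1}\nabla^*$. We define

$$v(x,y)=\frac1{2n}\,{\rm tr}\,(\mathcal V_{xx}+\mathcal V_{yy}-\mathcal V_{xy}-\mathcal V_{yx}), \tag{2.4}$$

which is positive for $x\ne y$ and satisfies $g^2\langle v(x,y)\rangle=V_{\rm coul}(0)-V_{\rm coul}(x-y)$. With unitary Fourier transforms and $k\in[-\pi,\pi]^d$, the gluon propagator is

$$D(k)=\frac1{n(d-1)}\sum_{a,i}\langle|\tilde A^a_i(k)|^2\rangle. \tag{2.5}$$

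## 3. Uncertainty relation on the Gribov region

Our scheme replaces the Dyson-Schwinger equation of the gluon by an inequality. Let $\xi$ be a transverse field of unit norm, and let a prime denote the derivative along $\xi$. Let $\phi(A)\ge0$ be smooth and bounded on $\Omega$, and let $h(A)\ge0$ be any upper bound on $\Sigma''$. Direct differentiation gives

$$\frac{[(\phi\rho)']^2}{\rho}=\rho\,(\phi'^2+\phi^2\Sigma'')+(\phi^2\rho')'. \tag{3.1}$$

A line parallel to $\xi$ meets $\Omega$ in open intervals, at whose ends $\rho$ vanishes. By the mean value theorem, each interval is exhausted by subintervals with $\rho'\ge0$ at the left end and $\rho'\le0$ at the right end. On these the last term of (3.1) has a non-positive integral, so

$$\int\frac{[(\phi\rho)']^2}{\rho}\le\int\rho\,(\phi'^2+\phi^2h).$$

With $t=(A,\xi)-\langle(A,\xi)\rangle$ we also have $\int\phi\rho=-\int t\,(\phi\rho)'$, because $\phi\rho$ vanishes at the ends. We apply the Schwarz inequality, first on each interval and then to the sum over intervals and lines, and obtain

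$$\langle\phi\rangle^2\le{\rm Var}(A,\xi)\ \big\langle\phi'^2+\phi^2h\big\rangle. \tag{3.2}$$

For $\phi=1$ this is the Cramér-Rao inequality. The weight $\phi$ will allow us to suppress rare configurations very close to the horizon.

## 4. Elimination of the infrared Ansatz

To use (3.2) we need only an upper bound on $S''$. We now show that the exact vacuum satisfies

$$S''\le\kappa\quad\text{for all }A\in\Omega\text{ and all unit }\xi, \tag{4.1}$$

with $\kappa=C/g^2$, independently of the volume. The method is the maximum principle for the logarithm of a ground state, familiar from Schrödinger operators [11].

The Schrödinger equation reads

$$\Delta S-\tfrac12|{\rm grad}\,S|^2+4W/g^4={\rm const}. \tag{4.2}$$

For a link field $X$, let $\mathcal L_X$ generate the flow $U_l\to U_le^{tX_l}$. We express $\Delta$ and grad by right-invariant vector fields, which commute with $\mathcal L_X$. Applying $\mathcal L_X$ twice to (4.2), we find that $F=\mathcal L_X^2S$ obeys

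$$\Delta F-{\rm grad}\,S\cdot{\rm grad}\,F=|{\rm grad}\,\mathcal L_XS|^2-4\mathcal L_X^2W/g^4. \tag{4.3}$$

Each link lies in $2(d-1)$ plaquettes, so

$$\mathcal L_X^2W\le\sum_{\rm plaq}\Big(\sum_{l\in{\rm plaq}}|X_l|\Big)^2\le8(d-1)\|X\|^2.$$

At the maximum of $F$ the left side of (4.3) is non-positive. Moreover $F\le\|X\|\,|{\rm grad}\,\mathcal L_XS|$. Therefore, everywhere,

$$\mathcal L_X^2S\le\kappa_0\|X\|^2,\qquad\kappa_0=\sqrt{32(d-1)}\,/g^2. \tag{4.4}$$

Next let $X$ be a unit generator of an SU(2) subgroup on a single link. Its flow has period $4\pi$, so $\mathcal L_XS$ vanishes somewhere on each orbit, and (4.4) gives $|\mathcal L_XS|\le4\pi\kappa_0$. Such generators span su(N). Thus the gradient of $S$ with respect to any one link is bounded by $C\kappa_0$.

Along the curve $U=e^{A+t\xi}$, the field $X=U^{-1}U'$ satisfies $|X_l|\le|\xi_l|$ and $|X_l'|\le C|\xi_l|^2$. Hence $S''=\mathcal L_X^2S+\mathcal L_{X'}S\le C\kappa_0$, which is (4.1).

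The same property holds on a time slice of the Euclidean theory with Wilson action $I$, at any temperature. There $e^{-S}$ is the integral of $e^{-I}$ over all other links. In the conditional measure of those links, $S''=\langle I''\rangle-{\rm Var}\,I'\le C/g^2$.

The next section uses no property of $S$ other than smoothness and (4.1). The Ansatz $S=0$ of [2] is the special case $\kappa=0$.

## 5. Bound on color-Coulomb potential

Let $e_l$ be a real, colorless link field with $\nabla^*e=0$ and $\sum_le_l^2=1$. It defines a probability distribution on sites, $w_x=\frac12\sum_{l\ni x}e_l^2$. We set

$$Q=\sum_{x,y}w_xw_y\,v(x,y),\qquad q=\sum_le_l^2\,v(l),\qquad D_e=\frac1n\sum_a{\rm Var}(A,e\,t^a), \tag{5.1}$$

where $v(l)$ is (2.4) evaluated at the ends of $l$. We apply (3.2) in each direction $\xi=e\,t^a$. By (2.3),

$$\Sigma''={\rm Tr}\,(M^{-1}M')^2-{\rm Tr}\,M^{-1}M''-\sum_l(\ln j)''+S''. \tag{5.2}$$

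The first term is the ghost loop in the background $A$, and its average contains all vertex corrections. The main step is to bound it by the Coulomb energy in the same background.

Let $\Pi\omega=\omega-\sum_xw_x\omega_x$. Because $e$ is transverse, $\nabla^*(e\,[t^a,\omega_0])=0$ for constant $\omega_0$. We may therefore write

$$M'=\nabla^*B_a,\qquad(B_a\omega)_l=e_l\,[t^a,\overline{\Pi\omega}_l]+s_l'\nabla_l\omega. \tag{5.3}$$

This subtraction is what makes the energy of a neutral pair appear, instead of the infrared-divergent energy of one charge. For any $\omega$ put

$$\|\omega\|_w^2=\sum_xw_x|\Pi\omega_x|^2=\tfrac12\sum_{x,y}w_xw_y|\omega_x-\omega_y|^2.$$

Convexity of the square gives

$$\sum_{a,l}e_l^2\,\big|[t^a,\overline{\Pi\omega}_l]\big|^2\le N\|\omega\|_w^2,\qquad\sum_le_l^2|\nabla_l\omega|^2\le4\|\omega\|_w^2. \tag{5.4}$$

Now take $\omega=Y\zeta$ and sum over an orthonormal basis of link fields $\zeta$. Since $\mathcal V=YY^*$, eq. (2.4) gives $\sum_\zeta|(Y\zeta)_x-(Y\zeta)_y|^2=2n\,v(x,y)$. Thus, with $\|\cdot\|_2$ the Hilbert-Schmidt norm,

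$$\|w^{1/2}\Pi Y\|_2^2=nQ,\qquad\|e\nabla Y\|_2^2=2nq. \tag{5.5}$$

From (5.3)–(5.5) and $\|s'_l\|\le C|e_l|$ we obtain $q\le2Q$, and

$$\frac1n\sum_a\|B_aY\|_2^2\le\big(\sqrt{NQ}+C\sqrt q\,\big)^2. \tag{5.6}$$

This controls the ghost loop, because

$${\rm Tr}\,(M^{-1}M')^2={\rm Tr}\,(B_aY)^2\le\|B_aY\|_2^2. \tag{5.7}$$

The second term of (5.2) is a lattice tadpole. We have $M''=\nabla^*s''\nabla$ with $\|s_l''\|\le Ce_l^2$. The diagonal blocks of $\nabla Y$ satisfy $\|(\nabla Y)_{ll}\|_2^2\le2n\,v(l)$. Hence

$$|{\rm Tr}\,M^{-1}M''|=\Big|\sum_l{\rm tr}\,s_l''(\nabla Y)_{ll}\Big|\le C\sqrt q. \tag{5.8}$$

The last two terms of (5.2) are together at most $C+\kappa$. So in the direction $e\,t^a$ we may use $h_a=\|B_aY\|_2^2+C\sqrt q+C+\kappa$. For a sufficiently large $C_0=C_0(d,N)$,

$$\frac1n\sum_ah_a\le K^2,\qquad K\equiv\sqrt{NQ}+C_0\sqrt{q+1+\kappa}. \tag{5.9}$$

We also need to know that $K$ cannot vary too quickly. From (5.3), $Y'=-Y(B_aY)$. Each of the two norms in (5.5) therefore has a logarithmic derivative of magnitude at most $\|B_aY\|_2$, and so does $K$. This gives

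$$\frac1n\sum_a(K')^2\le K^4. \tag{5.10}$$

It is an analog of the self-concordance of $\ln\det$ in convex optimization [12].

We now choose $\phi=K^{-2}$. By (5.9) and (5.10), the color average of $\phi'^2+\phi^2h_a$ is at most $5K^{-2}$. We take the square root of (3.2), average over colors, and use the Schwarz inequality. The result is $\langle K^{-2}\rangle^2\le5D_e\langle K^{-2}\rangle$, or

$$\boxed{\ \Big\langle\big(\sqrt{NQ}+C_0\sqrt{q+1+\kappa}\,\big)^{-2}\Big\rangle\le5D_e\ } \tag{5.11}$$

Since $q\le2Q$, we have $K^2\le C(Q+1+\kappa)$. This proves (1.2) for every transverse profile $e$. By Markov's inequality, for every $\eta>0$,

$${\rm Prob}\big(Q+1+\kappa\le\eta/D_e\big)\le C\eta. \tag{5.12}$$

Jensen's inequality gives the corresponding statement for the mean, $\langle Q\rangle+1+\kappa\ge1/(CD_e)$.

## 6. Long range of the potential

We take for $e$ a wave packet of size $R$. Fix once and for all a smooth function $f\ne0$ supported in the unit ball. Let $m_i$ average a site function over the two ends of a link in direction $i$, and put

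$$\psi=m_1m_2f(x/R),\qquad e_R=\mathcal N_R\,(\nabla_2^*\psi,\,-\nabla_1^*\psi,\,0,\dots,0). \tag{6.1}$$

We require $R_0\le R\le L/10$, with $R_0$ a large constant. Then $e_R$ is transverse and is supported in $|x|\le2R$, and the normalization $\mathcal N_R$ is of order $R^{1-d/2}$. Summation by parts gives

$$|\tilde e_R(k)|^2\le C\,\frac{R^d}{L^d}\,\frac{(R|k|)^2}{(1+R|k|)^{d+6}}. \tag{6.2}$$

We write $Q_R$ and $D_R$ for $Q$ and $D_e$. By translation invariance,

$$D_R\le(d-1)\sum_{k\ne0}|\tilde e_R(k)|^2D(k). \tag{6.3}$$

*Power laws.* Suppose that $D(k)\le b_D|k|^\nu$ for $k\ne0$, where $0<\nu\le2$. Then $D_R\le Cb_DR^{-\nu}$, and (5.12) becomes

$$Q_R\ \ge\ \frac{\eta}{b_D}\,R^\nu-1-\kappa\qquad\text{with probability at least }1-C\eta, \tag{6.4}$$

uniformly in $R$ and $L$. This establishes (i)–(iii).

*Geometry of $\Omega$.* For (iv) and (v) we use bounds on the size of $\Omega$ that are due to Zwanziger [13]. We rederive them for the logarithmic gluon field.

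Let $M_0=\nabla^*\nabla$ and $\Gamma_A\omega=\nabla^*[A,\bar\omega]$. Since $s_l\le1$ and $M\ge0$, we have $\Gamma_A\ge-M_0$ on $\Omega$. The conjugates of $A$ by the $N^2$ constant clock-and-shift matrices all lie in $\Omega$, and they sum to zero. Hence also $\Gamma_A\le nM_0$. We take matrix elements of $\Gamma_A$ between $u_1t^b$ and $u_2t^c$, and use the fact that commutators span su(N). For any real or complex scalar functions $u_1,u_2$ this gives

$$\Big|\sum_lA_l^a\,(\nabla_lu_1)\,\bar u_{2,l}\Big|\le C\,\|\nabla u_1\|\,\|\nabla u_2\|. \tag{6.5}$$

Choose $u_1=e^{ip\cdot x}$, with $p$ of length $2\pi/L$ along axis $i$, and optimize over $u_2$. One finds

$$\sum_{k\ne-p}\frac{\cos^2[(k+p)_i/2]\ |\tilde A_i^a(k)|^2}{|k+p|^2}\le CL^d.$$

For $0<|k|\le1$ we have $|k+p|\le2|k|$, and the cosine is at least $\cos1$. The omitted mode $k=-p$ has the same modulus as the mode $k=p$. Modes with $|k|>1$ are controlled by the boundedness of $A_l$. Thus

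$$L^{-d}\sum_{k\ne0}D(k)/k^2\le C. \tag{6.6}$$

*Two dimensions.* The sum of (6.2) over $R=2^j$ is at most $CL^{-d}|k|^{-d}$. For $d=2$, eqs. (6.3) and (6.6) then give $\sum_jD_{2^j}\le C$. By (1.2),

$$\sum_j\Big\langle\frac1{Q_{2^j}+1+\kappa}\Big\rangle\le C\qquad(d=2), \tag{6.7}$$

where $j$ runs over all allowed scales. In particular, for any $\lambda>0$,

$$\sum_j\frac1j\,{\rm Prob}\,(Q_{2^j}\le\lambda j)\le C(\lambda+1+\kappa).$$

The right side is independent of $L$, whereas $\sum_j1/j$ diverges with $L$. So logarithmic growth, which is the behavior at $A=0$, is excluded for every coefficient $\lambda$ and at every coupling. This is (iv).

*Weak source.* We first bound the amplitude of the wave packet. In (6.5) let $u_1$ equal $x_1$ for $|x|\le2R$ and vanish for $|x|\ge4R$, with $\|\nabla u_1\|\le CR^{d/2}$. Let $u_2=\mathcal N_R\nabla_2^*m_2f(x/R)$, so that $\|\nabla u_2\|\le C/R$. The sum in (6.5) is then the contribution of the links in direction 1 to $(A,e_Rt^a)$. Direction 2 is treated in the same way, and

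$$|(A,e_Rt^a)|\le CR^{d/2-1}\qquad\text{on }\Omega. \tag{6.8}$$

In the spirit of [13], we replace $S$ by $S-R^{d/2}\sum_aJ_a(A,e_Rt^a)$, with each $J_a$ drawn uniformly from $[0,\epsilon]$. This source is at most $C\epsilon$ on each link. It is linear in $A$, so it leaves (4.1) unchanged. We have

$$\frac{\partial}{\partial J_a}\langle(A,e_Rt^a)\rangle=R^{d/2}\,{\rm Var}(A,e_Rt^a).$$

Integrating over $J_a$ and using (6.8), we see that the average of $D_R$ over the source is at most $C/(\epsilon R)$. Averaging (1.2) over the source then gives

$$Q_R\ge\eta\,\epsilon R-1-\kappa\qquad\text{with probability at least }1-C\eta, \tag{6.9}$$

where the probability refers to source and field together. This is (v). The slope vanishes with $\epsilon$, so (6.9) does not prove a linear rise in the vacuum.

## 7. Discussion of bound

*Relation to the truncated equations.* For a plane wave the estimate of the ghost loop can be made sharp. Let $e$ be polarized along axis 2, with $k$ along axis 1 and $0<|k|<\pi$. Let $\chi_A(k)$ be the ghost loop without the lattice term $s'$, averaged over colors and over the sine and cosine waves.

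The vertex is then $-i\,{\rm ad}\,t^a\sin p_2$. Let $\gamma(p,p')$ be the Hilbert-Schmidt norm of the color matrix $\langle p|M^{-1}|p'\rangle$. The Schwarz inequality in color space gives

$$\chi_A(k)\le\frac N{nL^d}\sum_{p,p'}|\sin p_2\,\sin p_2'|\ \gamma(p,p')\,\gamma(p+k,p'+k).$$

Let $\hat p^2$ be the eigenvalue of $M_0$, and put $r_p=|\hat p|\,|\widehat{p+k}|$. We insert

$$2|\sin p_2\sin p_2'|\le\frac{r_{p'}}{r_p}\sin^2p_2+\frac{r_p}{r_{p'}}\sin^2p_2',$$

use the symmetry of $\gamma$, and apply the Schwarz inequality to the sum over $p'$. The Coulomb potential of the configuration is $\tilde V_A(p)=n^{-1}\sum_{p'}\hat p'^2\gamma^2(p,p')$, so

$$\chi_A(k)\le\frac N{L^d}\sum_{p:\ \sin p_2\ne0}\frac{\sin^2p_2}{r_p}\sqrt{\tilde V_A(p)\,\tilde V_A(p+k)}. \tag{7.1}$$

Equality holds at $A=0$. By the Schwarz inequality, (7.1) remains true with $\chi_A$ and $\tilde V_A$ replaced by their averages. Thus the exact ghost loop is bounded by the loop with tree-level vertices, in which the ghost propagator is replaced by $(\langle\tilde V_A\rangle/\hat p^2)^{1/2}$. The tree-level vertex and the neglect of the connected term are each uncontrolled, but in the gluon equation their combined error has a definite sign.

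The square root of the ghost loop is a norm in $M'$. So (3.2) with $\phi=1$, together with the estimates of Section 5, gives

$$D(k)^{-1/2}\le\langle\chi_A(k)\rangle^{1/2}+C\langle q+1+\kappa\rangle^{1/2}. \tag{7.2}$$

Suppose, as in the Dyson-Schwinger literature, that in infinite volume $D\simeq b_D|k|^\nu$ and $\langle\tilde V_A\rangle\simeq b_V|k|^{-d-\mu}$ at small $k$, with $0<\mu<2$. Suppose also that $|k|^{d+\mu}\langle\tilde V_A\rangle$ is bounded uniformly in $k$ and $L$. Then the last term of (7.2) is bounded, and the averaged right side of (7.1) behaves like $b_VI_D|k|^{-\mu}$. Here

$$I_D=\frac N{2(4\pi)^{d/2}}\,\frac{\Gamma(2\alpha+1-d/2)\,\Gamma^2(d/2-\alpha)}{\Gamma^2(1+\alpha)\,\Gamma(d-2\alpha)},\qquad\alpha=\frac{d-2+\mu}4,$$

is the one-loop integral of [2]. It follows that $\mu\ge\nu$, and that $b_Db_VI_D\ge1$ if $\mu=\nu$. The solutions of [2] saturate both inequalities.

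For $d=3$ and $\mu=\nu=1$ we have $I_D=N/4\pi^2$. Write $b_D=g^2/2m^2$, where $m$ is the Gribov mass of the unrenormalized propagator, and $g^2b_V=8\pi\sigma_{\rm coul}$, with no Casimir factor. Then

$$\sigma_{\rm coul}\ge\pi m^2/N. \tag{7.3}$$

*Mean and typical values.* The finiteness assumed for (7.3) is delicate. Suppose that at some point of the horizon a simple eigenvalue $\lambda_1$ of $M$ crosses zero with non-zero gradient, and that its eigenfunction differs at $x$ and $y$. Nearby, $\rho\sim\lambda_1$ and $v(x,y)\sim\lambda_1^{-2}$, so $\langle v(x,y)\rangle$ diverges logarithmically.

We expect this situation to be generic, and simulations do find $V_{\rm coul}$ very sensitive to exceptional configurations [8, 14]. The mean then needs a regularization. Using $(\det M)^{1+\delta}$ in (2.3) removes this divergence and only multiplies $I_D$ by $1+\delta$.

The results (5.11), (6.4), (6.7) and (6.9) need no regularization, and rare configurations cannot account for them. Nor can nearest-neighbor energies account for (6.4), provided $\langle v(l)^\theta\rangle$ is bounded in $L$ for some $\theta$ with $d/(d+\nu)<\theta<1$. In that case $\langle q^\theta\rangle\le\sum_l|e_l|^{2\theta}\langle v(l)^\theta\rangle=O(R^{d(1-\theta)})$, so $q/R^\nu\to0$ in probability.

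*Limitations.* We have obtained lower bounds only, at fixed lattice spacing and in terms of the unrenormalized propagator. Like [2], we integrate over $\Omega$. The argument does not extend to the fundamental modular region, on whose boundary $\rho$ does not vanish.

The value $\nu\approx1$ of [9] was measured with the linear definition of $A$ and with one Gribov copy per orbit. It shows no visible dependence on the choice of copy [8], but it has not been established for the ensemble (2.3). Within that ensemble, an at least linear rise of the Coulomb energy now follows from the single estimate $D(k)\le b_D|k|$.
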